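\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GG}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\mbf}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Bin}{Bin}

\title{An elementary proof that the $k$-core of a random graph is nonsingular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
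Ferber, Kwan, Sah and Sawhney proved Vu's conjecture that, for constants $k\ge3$ and $\lambda>0$, the $k$-core of $\GG(n,\lambda/n)$ has a nonsingular adjacency matrix with high probability. We give a short and elementary proof. We choose a set of high-degree vertices and show that a nontrivial kernel would have to be supported on a quarter of this set, although each individual member is very unlikely to lie in the support. The argument needs no quadratic Littlewood--Offord inequality, no random walk for the corank, and no spectral convergence theory.
\end{abstract}

\maketitle

\section{Introduction}

The study of singularity for discrete random matrices goes back to Koml\'os~\cite{Kom67}, who showed that a large matrix of independent random bits is invertible with probability tending to $1$ (\emph{with high probability}, or ``whp''). The symmetric case, which is essentially that of the adjacency matrix of an Erd\H os--R\'enyi graph $\GG(n,p)$ with constant $p$, was settled by Costello, Tao and Vu~\cite{CTV06}. Costello and Vu~\cite{CV08} extended this down to $p=(1+\eps)\log n/n$. For much smaller $p$, isolated vertices force singularity.

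One can try to restore invertibility by discarding vertices of low degree. The \emph{$k$-core} $\core_k(G)$ is the maximal subgraph of $G$ in which all degrees are at least $k$. Vu~\cite{Vu14} conjectured that for $k\ge3$ the $k$-core is typically nonsingular even when $p$ has order $1/n$, and this was proved by Ferber, Kwan, Sah and Sawhney~\cite{FKSS}. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $\lambda>0$ be constants, and let $G\sim\GG(n,\lambda/n)$. Then whp $\core_k(G)$ has a nonsingular adjacency matrix.
\end{theorem}

\begin{remark}
The empty graph counts as nonsingular. Our proof treats all $\lambda$ at once, including the threshold at which a nonempty core appears, and it does not use the determination of that threshold by Pittel, Spencer and Wormald~\cite{PSW96}.
\end{remark}

Several related results are known. DeMichele, Glasgow and Moreira~\cite{DGM} proved the analogue of Theorem~\ref{thm:main} for growing average degree. Glasgow, Kwan, Sah and Sawhney~\cite{GKSS} developed the method of~\cite{FKSS} further, to handle minimum degree $2$ and find the exact rank of $\GG(n,\lambda/n)$ for $\lambda\ne e$. Random regular graphs of fixed degree at least $3$ were shown to be nonsingular by Huang~\cite{Hua21} and M\'esz\'aros~\cite{Mes20}, by counting over finite fields.

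\begin{remark}
Apart from textbook probability (Chebyshev's, Hoeffding's and Harris' inequalities and the local limit theorem), we quote just two results: Erd\H os' solution of the Littlewood--Offord problem, and the local convergence of the configuration model. Each is stated where it is used. We make no attempt to obtain a rate of convergence.
\end{remark}

\subsection*{Notation}
We allow multigraphs; a loop adds $2$ to the degree of its vertex and to the corresponding diagonal entry of the adjacency matrix. Terms such as ``kernel'', ``singular'' and ``corank'' (dimension of the kernel) refer to the adjacency matrix over $\RR$. We write $H-T$ for the result of deleting a vertex set $T$ from $H$. Deleting vertices cannot increase the rank, so
\begin{equation}\label{eq:delete}
\corank H\le\corank(H-T)+|T|.
\end{equation}
The set of nonzero coordinates of a vector $\mbf x$ is $\supp\mbf x$, and $\mbf e_u$ is a standard basis vector. The integer $k\ge3$ is fixed throughout.

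\section{Outline of the argument, and relation to earlier work}

\subsection{Small corank and high-degree vertices}
We begin in the same way as~\cite{FKSS}. Let $H$ be the core, and let $T$ consist of vertices of large constant degree inside a small random vertex set. Three facts are needed: the kernel vectors of $H$ have no very large level set; $\corank(H-T)$ is much smaller than $|T|$; and many edges at $T$ can be resampled without changing the law of $H$. These three ingredients, and the idea of combining them, are due to~\cite{FKSS}.

In that paper the vertices of $T$ are then put back one at a time, and the corank is followed as a random walk. This requires control of the almost-kernel vectors of every intermediate graph. Those graphs have vertices of degree less than $3$, which leads to a case analysis and to a delicate cleaning of $T$. Keeping the walk at zero requires a quadratic Littlewood--Offord inequality on a slice of the hypercube.

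\subsection{The support of the kernel}
We examine only the kernel of $H$ itself. Let $Z$ be the set of vertices in $T$ at which some kernel vector is nonzero. We prove two opposing estimates.

First, if $H$ is singular then very likely $|Z|>|T|/4$. Indeed, the kernel vectors that vanish on most of $T$ lie in a space of dimension at most $|T|/2$, and they must satisfy at least $3|T|/4$ further independent random equations. Second, a given vertex of $T$ is unlikely to belong to $Z$. To see this we resample a single edge at that vertex. If the vertex is in $Z$ both before and after, then its other neighbours satisfy a \emph{linear} equation. Markov's inequality now shows that $H$ is unlikely to be singular. Since no intermediate graph has to be controlled, we need no cleaning, and the level-set estimate reduces to one count of edges.

The first estimate uses row-by-row exposure in the manner of Koml\'os. The second uses a one-step form of the decoupling in~\cite{CTV06}. Applying Markov's inequality to the support of the kernel is an idea of Rudelson and Vershynin~\cite{RV08}, distilled in~\cite{FKS22} and applied to cores in~\cite{DGM}. In~\cite{DGM} it is applied to the whole vertex set, which requires the average degree to grow. Our first estimate is what allows it to be applied to $T$ alone.

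\subsection{The initial corank bound}
To bound $\corank(H-T)$, the proof in~\cite{FKSS} quotes a theorem of Bordenave, Lelarge and Salez~\cite{BLS11}, obtained from the spectral theory of infinite trees. We prove the bound we need directly. The tree recursion, the calculation of its mean and the use of log-concavity are all taken from~\cite{BLS11}, but a finite application of the Cauchy--Schwarz inequality replaces the spectral theory. A continuity argument lets us check log-concavity only for the truncated Poisson law, and not for its perturbation by $T$.

\section{Anti-concentration for independent sums}

Our only anti-concentration tool is the following standard inequality of Kolmogorov--Rogozin type.

\begin{lemma}\label{lem:LO}
Let $\xi_1,\dots,\xi_i$ be i.i.d.\ real random variables taking no value with probability greater than $1-q$, where $q>0$. Then $\Pr(\xi_1+\dots+\xi_i=c)\le(q(i+1))^{-1/2}$ for every $c\in\RR$.
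\end{lemma}

\begin{proof}
Erd\H os~\cite{Erd45} proved that a sum of $s$ nonzero reals with independent uniform signs takes any given value with probability at most $2^{-s}\binom{s}{\lfloor s/2\rfloor}\le(s+1)^{-1/2}$. Generate each $\xi_l$ by drawing two independent copies and choosing one of them with a fair coin. The number of pairs with distinct entries stochastically dominates $B\sim\Bin(i,q)$. Conditioning on the pairs, we get the bound $\E(B+1)^{-1/2}\le(\E(B+1)^{-1})^{1/2}\le(q(i+1))^{-1/2}$.
\end{proof}

\section{Level sets of almost-kernel vectors}

In this section we show that vectors which are almost in the kernel of the core are, with few exceptions, far from constant.

\begin{definition}\label{def:good}
Let $0<\eta<1$, and let $H$ be a multigraph with $N$ vertices and adjacency matrix $A$. A vector indexed by the vertices is \emph{spread} if no value occurs in more than $(1-\eta)N$ of its coordinates. We call $H$ \emph{$\eta$-good} if
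\begin{enumerate}
\item[(G1)] every nonzero kernel vector is spread, and
\item[(G2)] for all vertices $u,v$, there are at most $\sqrt N$ vertices $w$ such that some non-spread vector $\mbf x$ satisfies $w\in\supp(A\mbf x)\subseteq\{u,v,w\}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:good}
For each $\lambda>0$ there is $\delta>0$ such that the following holds for all sufficiently small $\eta>0$. Whp the $k$-core of $G\sim\GG(n,\lambda/n)$ is either empty, or has more than $\delta n$ vertices and is $\eta$-good.
\end{lemma}

\begin{proof}
There are constants $\delta,C>0$ such that whp
\begin{enumerate}
\item any $s\le\delta n$ vertices of $G$ span at most $1.01s$ edges, and
\item all degrees in $G$ are at most $\log n$, and their squares sum to at most $Cn$.
\end{enumerate}
Here (2) is a routine consequence of a union bound and Chebyshev's inequality. For (1), write $b=\lfloor1.01s\rfloor+1$. The failure probability is at most
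\[
\sum_{1\le s\le\delta n}\binom ns\binom{\binom s2}{b}\Bigl(\frac\lambda n\Bigr)^{b}
\le\sum_{1\le s\le\delta n}\Bigl(e(2\lambda)^{1.01}(s/n)^{0.01}\Bigr)^s=o(1)
\]
if $\delta$ is small. Assume (1) and (2), and suppose that the core $H$ is nonempty, with $N$ vertices and adjacency matrix $A$. It has at least $3N/2$ edges, so $N>\delta n$.

Consider a nonzero, non-spread vector $\mbf x$ with $|\supp(A\mbf x)|\le3$. There is a value $c$ for which $R=\{v:x_v\ne c\}$ has size less than $\eta N$. By (2) and Cauchy--Schwarz, $R$ and its neighbours comprise at most $(\eta+\sqrt{C\eta})n\le\delta n/2$ vertices, provided $\eta$ is small. Each of the remaining vertices $v$ of $H$ has $(A\mbf x)_v=c\deg_H(v)$, and there are more than three of them. Hence $c=0$ and $R=\supp\mbf x\neq\emptyset$.

Let $\Gamma$ be any component of the graph formed by the edges of $H$ that meet $R$. Say $\Gamma$ has $b$ edges and $s=s_1+s_0$ vertices, of which $s_1$ are in $R$ and $\ell$ are in $\supp(A\mbf x)$. In $\Gamma$, the vertices in $R$ have degree at least $3$. The other $s_0$ vertices form an independent set, and any of them with degree $1$ lies in $\supp(A\mbf x)$. Therefore
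\[
2b\ge3s_1+2s_0-\ell\qquad\text{and}\qquad b\ge2s_0-\ell,
\]
which give $5b\ge6s-3\ell$. By (1) we have $b\le1.01s$, so $0.95s\le3\ell$. As $s\ge4$ and $\ell\le3$, we conclude that $\ell\ge2$ and $s\le9$.

In particular $A\mbf x\ne\mbf0$, which proves (G1). Moreover, every vertex of $\supp(A\mbf x)$ has a neighbour in $R$, so it lies in some such $\Gamma$ and is within distance $8$ of another vertex of $\supp(A\mbf x)$. Thus any $w$ as in (G2) is within distance $8$ of $u$ or $v$. There are at most $2(\log n)^9\le\sqrt N$ such vertices.
\end{proof}

\section{From small corank to full rank}

The next proposition is the heart of the proof. It assumes nothing about the fixed multigraph $F$ beyond a corank bound.

\begin{proposition}\label{prop:boost}
Let $0<\eta<1$ and $j\ge2$, and put $\eps=\sqrt{2/(\eta j)}$. Let $F$ be a multigraph on a set $V$ of $N$ vertices, and let $T,E\subseteq V$ be disjoint sets with
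\[
T\ne\emptyset,\qquad|V\setminus E|\le\eta N/2,\qquad\corank(F-T)\le|T|/4.
\]
Form $H$ from $F$ by adding $j$ new edges at each $v\in T$, whose other ends are all independent and uniform in $E$. Then
\[
\Pr(H\text{ is $\eta$-good and singular})\le8\eps^{1/4}+8N^{-1/4}.
\]
\end{proposition}

Write $t=|T|$, let $A$ be the adjacency matrix of $H$, and let
\[
Z=\{v\in T:x_v\ne0\text{ for some }\mbf x\in\ker A\}.
\]
We may assume that $4\eps^{1/4}\le1$. The proposition follows from two lemmas, both in the setting above.

\begin{lemma}\label{lem:many}
The probability that $\ker A$ contains a spread vector and $|Z|\le t/4$ is at most $4\eps^{1/4}$.
\end{lemma}

\begin{lemma}\label{lem:few}
For each $v\in T$ we have $\Pr(H\text{ is $\eta$-good and }v\in Z)^2\le\eps+4/\sqrt N$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:boost}]
By Lemma~\ref{lem:few} and Markov's inequality, the probability that $H$ is $\eta$-good and $|Z|>t/4$ is at most $4\sqrt\eps+8N^{-1/4}$. If $H$ is $\eta$-good and singular then its kernel contains a spread vector, so Lemma~\ref{lem:many} covers the remaining case.
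\end{proof}

We now prove the two lemmas. If $\mbf x\in\RR^V$ is spread and $c\in\RR$, then at least $\eta N/2$ vertices $u\in E$ have $x_u\ne c$. So Lemma~\ref{lem:LO} applies with $q=\eta/2$: for independent uniform $u_1,\dots,u_i\in E$,
\begin{equation}\label{eq:LO}
\Pr(x_{u_1}+\dots+x_{u_i}=c)\le\eps\qquad\text{whenever }i\ge j-1.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
Fix $W\subseteq T$ with $|W|\le t/4$, and reveal the new edges at $W$. This determines $H-(T\setminus W)$. Let $K$ be its kernel, viewed as a subspace of $\RR^V$ by padding with zeros. Since $H-T=F-T$, we have $\dim K\le t/2$ by~\eqref{eq:delete}. If $Z=W$ then $\ker A\subseteq K$.

Starting from $K$, go through the vertices $v\in T\setminus W$ one at a time. At each step reveal the new edges at $v$, and intersect the current space with $\{\mbf x:(A\mbf x)_v=0\}$. Say that the step \emph{fails} if the current space contains a spread vector but its dimension does not drop. Since $E\cap T=\emptyset$, row $v$ of $A$ is row $v$ for $F$ plus $j$ fresh random basis vectors. So by~\eqref{eq:LO}, applied to one spread vector in the current space, each step fails with conditional probability at most $\eps$.

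If $Z=W$ and $\ker A$ contains a spread vector, then this vector survives every step. There are at least $3t/4$ steps and the dimension drops at most $t/2$ times, so at least $t/4$ steps fail. This has probability at most $2^t\eps^{t/4}$. Summing over $W$ gives the bound $(4\eps^{1/4})^t\le4\eps^{1/4}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Let $u_1,\dots,u_{j-1},u$ be the other ends of the new edges at $v$. Obtain $H'$ from $H$ by replacing $u$ with an independent uniform $u'\in E$. Let $\mc A$ be the event in the lemma, and let $\mc A'$ be the same event for $H'$. Given all choices other than $u$ and $u'$, these events are independent and equally likely. Hence $\Pr(\mc A)^2\le\Pr(\mc A\cap\mc A')$ by Cauchy--Schwarz.

Let $B$ be the adjacency matrix of $H-v=H'-v$, and let $\mbf a,\mbf a'$ be column $v$ for $H$ and $H'$, with the common diagonal entry $A_{vv}$ removed. If the equation
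\[
B\mbf z=\mbf e_u-\mbf e_{u'}=\mbf a-\mbf a'
\]
is solvable, fix a solution $\mbf z$ depending only on $B,u,u'$. Otherwise put $\mbf z=\mbf0$.

Suppose that $\mc A\cap\mc A'$ holds. Taking kernel vectors of $H$ and $H'$ with entry $-1$ at $v$, we find $\mbf x,\mbf x'$ with
\[
B\mbf x=\mbf a,\qquad B\mbf x'=\mbf a',\qquad\mbf x^{\mathsf T}B\mbf x=\mbf x'^{\mathsf T}B\mbf x'=A_{vv}.
\]
So the equation for $\mbf z$ is solvable, with $B\mbf z=B(\mbf x-\mbf x')$. By the symmetry of $B$,
\begin{equation}\label{eq:linear}
\mbf z^{\mathsf T}(\mbf a+\mbf a')=\mbf z^{\mathsf T}B(\mbf x+\mbf x')=(\mbf x-\mbf x')^{\mathsf T}B(\mbf x+\mbf x')=0.
\end{equation}

Extend $\mbf z$ to $V$ by setting $z_v=0$. Given $B,u,u'$, equation~\eqref{eq:linear} prescribes the value of $z_{u_1}+\dots+z_{u_{j-1}}$. By~\eqref{eq:LO}, the probability that $\mc A\cap\mc A'$ holds and $\mbf z$ is spread is therefore at most $\eps$.

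If $\mc A\cap\mc A'$ holds and $\mbf z$ is not spread, then either $u'=u$ or $u'\in\supp(A\mbf z)\subseteq\{u,v,u'\}$. By (G2), this confines $u'$ to a set of at most $\sqrt N+1$ vertices determined by $H$ and $u$. As $u'$ is independent of $(H,u)$, this has probability at most $(\sqrt N+1)/|E|\le4/\sqrt N$.
\end{proof}

\section{Preliminaries on degree-constrained random multigraphs}

The material in this section is standard (compare~\cite{CW06}); we include the short proofs. Observe that the $k$-core of a multigraph $G$ has vertex set $V$ exactly when
\begin{enumerate}
\item[(a)] all degrees in $G[V]$ are at least $k$, and
\item[(b)] there is no nonempty set $U$, disjoint from $V$, all of whose vertices have degree at least $k$ in $G[U\cup V]$.
\end{enumerate}
Condition (b) does not involve the edges inside $V$.

\begin{lemma}\label{lem:density}
For each $\lambda>0$ and all sufficiently small $\eta>0$, whp the $k$-core of $G\sim\GG(n,\lambda/n)$ is empty or has average degree in $[k+\eta,1/\eta]$.
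\end{lemma}

\begin{proof}
By Lemma~\ref{lem:good} we need only consider cores with more than $\delta n$ vertices. The upper bound holds because whp $G$ has at most $\lambda n$ edges. For the lower bound, condition on the vertex set $V$ of the core. The core is then a binomial random graph on $V$, conditioned on the increasing event~(a). Without this conditioning, Chebyshev's inequality shows that whp at least $\eta n$ vertices have degree greater than $k$, uniformly over $|V|>\delta n$, if $\eta$ is small. This event is also increasing, so by Harris' inequality the conditioning can only make it more likely.
\end{proof}

\begin{definition}
For $2m\ge kN$, let $\omega$ be uniform among the sequences in $\{1,\dots,N\}^{2m}$ in which every symbol occurs at least $k$ times. Call positions $2i-1$ and $2i$ \emph{partners}. We write $\mc K^*(N,m)$ for the law of the multigraph on $\{1,\dots,N\}$ with edges $\omega_1\omega_2,\dots,\omega_{2m-1}\omega_{2m}$.
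\end{definition}

\begin{lemma}\label{lem:transfer}
Let $\mc B$ be a family of nonempty multigraphs that is closed under isomorphism, and let $G\sim\GG(n,\lambda/n)$. For large $n$ and a constant $C$ depending only on $\lambda$,
\[
\Pr(\core_k(G)\in\mc B)\le C\sup_{N,m}\,\Pr_{H\sim\mc K^*(N,m)}(H\in\mc B).
\]
\end{lemma}

\begin{proof}
Let $c=\lambda/(n-\lambda)$. Let $G^*$ be the multigraph on $n$ vertices given by a list of $\operatorname{Poisson}(cn^2/2)$ edges, all of whose ends are independent and uniform. The multiplicities of edges and of loops are independent Poisson variables, with means $c$ and $c/2$ respectively. So $G^*$ is simple with probability tending to $e^{-\lambda/2-\lambda^2/4}>0$. Given that it is simple, it has law $\GG(n,\lambda/n)$, because $c/(1+c)=\lambda/n$.

Now condition on the vertex set $V$ of $\core_k(G^*)$, on the length of the list, and on the places and values of the listed edges that are not inside $V$. The other $m$ edges are constrained only by~(a), so the core is a copy of $\mc K^*(|V|,m)$.
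\end{proof}

\begin{definition}
Let $f$ be a probability generating function with $0<f'(1)<\infty$. Let $\mc T_f$ be the Galton--Watson tree in which the number of children has generating function $f$ at the root, and $f'/f'(1)$ at every other vertex.

For $d>k$, let $(\rho_i)_{i\ge k}$ be the probability distribution with mean $d$ and $\rho_i\propto\mu^i/i!$. There is a unique such $\mu>0$, since the mean increases continuously from $k$ to $\infty$ with $\mu$. Write $\varphi(s)=\sum_i\rho_is^i$ and $\psi=\varphi'/d$.
\end{definition}

\begin{lemma}\label{lem:local}
Let $H\sim\mc K^*(N,m)$, where $N\to\infty$ and $2m/N\to d\in(k,\infty)$.
\begin{enumerate}
\item For each fixed $i$, whp $H$ has $(\rho_i+o(1))N$ vertices of degree $i$.
\item For each fixed $r$, the ball of radius $r$ about a uniform vertex of $H$ converges in distribution to the first $r$ generations of $\mc T_\varphi$.
\end{enumerate}
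\end{lemma}

\begin{proof}
There are $(2m)!/\prod_vd_v!$ sequences $\omega$ with degrees $(d_v)$. So the degrees are distributed as independent truncated Poisson variables conditioned to have sum $2m$. Choose their parameter so that their mean is $2m/N$; it then tends to $\mu$. By the local limit theorem, the conditioning event has probability $\Theta(N^{-1/2})$. Before conditioning, Hoeffding's inequality shows that the number of degrees equal to $i$ is within $N^{2/3}$ of its mean, except with probability $2e^{-2N^{1/3}}$. This proves (1).

Given its degrees, $H$ is a configuration model: its half-edges are paired uniformly at random. If the empirical degree distribution of a configuration model and its mean converge to a distribution with generating function $\varphi$ and to its mean, then the model converges locally to $\mc T_\varphi$ \cite[Theorem~4.1]{vdH24}. So (2) follows from (1).
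\end{proof}

\section{The initial corank bound}

In this section and the next, $H\sim\mc K^*(N,m)$ is as in Lemma~\ref{lem:local}, and $V$ is its vertex set. Fix $\alpha\in(0,1)$ and an integer $\Delta\ge k$. \emph{Mark} each vertex independently with probability $\alpha$, let $S$ be the set of marked vertices, and put
\[
T_0=\{v\in S:\deg_H(v)=\Delta\},\qquad\beta=\alpha\rho_\Delta,\qquad\gamma=\Delta\beta/d.
\]
By Lemma~\ref{lem:local}(1), whp $|T_0|=(\beta+o(1))N$. We show that the corank of $H-T_0$ is much smaller than this.

\begin{lemma}\label{lem:rank}
If $\Delta$ is sufficiently large in terms of $k,d,\alpha$, then $\E\corank(H-T_0)\le(8\gamma^3+o(1))N$.
\end{lemma}

We use the following recursion from~\cite{BLS11}. For the vertices $w$ of a locally finite rooted tree, set $X_w^{(0)}=1$ and
\begin{equation}\label{eq:rec}
X_w^{(r+1)}=\Bigl(1+\sum_{u\text{ child of }w}\frac1{\Sigma_u^{(r)}}\Bigr)^{-1},\qquad\text{where}\quad\Sigma_u^{(r)}=\sum_{w'\text{ child of }u}X_{w'}^{(r)},
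\end{equation}
with $1/0=\infty$ and $1/\infty=0$. The recursion is monotone and continuous, and $X_w^{(1)}\le X_w^{(0)}$. So these quantities decrease to limits $X_w,\Sigma_u$ that satisfy the same equations. Let $\kappa(f)=\E X_o$, where $o$ is the root of $\mc T_f$. We need three facts.

\begin{lemma}\label{lem:projection}
Let $P$ be the orthogonal projection onto the kernel of a finite multigraph. If the ball of radius $2r$ about a vertex $v$ is a tree, which we root at $v$, then $P_{vv}\le X_v^{(r)}$.
\end{lemma}

\begin{lemma}\label{lem:mean}
Let $g=f'/f'(1)$. There are $0\le y\le z\le1$ with $g(y)=1-z$ and $g(z)=1-y$ such that
\[
\kappa(f)=f(y)+f(z)-1+f'(1)(1-y)(1-z)\le f(y).
\]
\end{lemma}

\begin{lemma}\label{lem:negative}
The function $M(s)=\varphi(s)+\varphi(1-\psi(s))-1+d(1-s)\psi(s)$ is negative on $(0,1)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Mark the vertices of $\mc T_\varphi$ independently with probability $\alpha$, and delete the marked vertices of degree $\Delta$. The root is deleted with probability $\beta$, and the children of any vertex are deleted independently with probability $\gamma$. Write $\bar s=\gamma+(1-\gamma)s$. Given that the root survives, its component is $\mc T_f$, where
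\[
f(s)=\frac{\varphi(\bar s)-\beta\bar s^{\Delta}}{1-\beta},\qquad g(s)=\frac{f'(s)}{f'(1)}=\frac{\psi(\bar s)-\gamma\bar s^{\Delta-1}}{1-\gamma}.
\]
The corank of $H-T_0$ is the trace of its kernel projection, whose diagonal entries are at most $1$. So Lemmas~\ref{lem:local}(2) and~\ref{lem:projection} give $\limsup_N\E\corank(H-T_0)/N\le\E X_o^{(r)}$ for every $r$, where $o$ is the root of $\mc T_f$. Letting $r\to\infty$, it remains to show that $\kappa(f)\le8\gamma^3$.

Take $y\le z$ from Lemma~\ref{lem:mean}, and let $\Delta\to\infty$. Then $\beta,\gamma\to0$, so $f\to\varphi$ and $g\to\psi$ uniformly on $[0,1]$, and $f'(1)\to d$. Along any subsequence on which $y$ converges, say to $y_*$, we have $z\to1-\psi(y_*)$ and $\kappa(f)\to M(y_*)$. Since $\kappa(f)\ge0$, Lemma~\ref{lem:negative} forces $y_*\in\{0,1\}$, and $y\le z$ excludes $y_*=1$. Hence $y\to0$.

Now $f$ and $g$ are averages of powers of $\bar s$, with exponents at least $3$ and $2$ respectively. So $f(y)\le(\gamma+y)^3$ and $g(y)\le(\gamma+y)^2$. Also $g'\le\psi'(1)$ on $[0,1]$. Therefore, for large $\Delta$,
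\[
y=1-g(z)\le\psi'(1)(1-z)=\psi'(1)g(y)\le\psi'(1)(\gamma+y)^2\le(\gamma+y)/2.
\]
It follows that $y\le\gamma$ and $\kappa(f)\le f(y)\le8\gamma^3$.
\end{proof}

We now prove the three facts. The second is a calculation from~\cite[Section~2.4]{BLS11}, and the third uses the log-concavity criterion of that paper.

\begin{proof}[Proof of Lemma~\ref{lem:projection}]
Let $\mbf x$ be a kernel vector, and let $Q_w$ be the sum of the squares of its entries over $w$ and the descendants of $w$ in the ball. We claim that $x_w^2\le X_w^{(i)}Q_w$ for every $w$ at depth $2(r-i)$. This is clear for $i=0$. For $i\ge1$, let $u$ be a child of $w$. The kernel equation at $u$ says that $x_w=-\sum_{w'}x_{w'}$, where $w'$ ranges over the children of $u$. By induction and Cauchy--Schwarz,
\[
x_w^2\le\Sigma_u^{(i-1)}\sum_{w'}Q_{w'}.
\]
If some $\Sigma_u^{(i-1)}$ is zero then $x_w=0$. Otherwise, summing over $u$ gives $Q_w\ge x_w^2(1+\sum_u1/\Sigma_u^{(i-1)})$. This proves the claim. For $\mbf x=P\mbf e_v$ we have $x_v=\|\mbf x\|^2=P_{vv}$, so the claim gives $P_{vv}^2\le X_v^{(r)}P_{vv}$.
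\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Let $X$ and $\Sigma$ be independent, with the laws of $X_w$ and $\Sigma_w$ at a non-root vertex $w$. Put $y=\Pr(\Sigma>0)$ and $z=\Pr(X=0)$. The recursion gives $1-z=g(y)$ and $1-y=g(z)$.

Let $\theta(a,b)=a/(a+b)$ if $a,b>0$, and $\theta(a,b)=0$ otherwise. With $u$ and $u'$ ranging over the children of the root $o$, define $X_{-u}=(1+\sum_{u'\ne u}1/\Sigma_{u'})^{-1}$ and $\Sigma_{-u}=\sum_{u'\ne u}X_{u'}$. Then
\[
\mbf1\{X_o>0\}-X_o=\sum_u\theta(X_{-u},\Sigma_u),\qquad
\mbf1\{X_u>0\text{ for at least two }u\}=\sum_u\theta(X_u,\Sigma_{-u}).
\]
Summing over $u$ size-biases the degree of the root, so that the number of \emph{other} children has generating function $g$. Both sums therefore have mean $f'(1)\E\theta(X,\Sigma)$. Equating the means of the left-hand sides gives
\[
f(y)-\kappa(f)=1-f(z)-(1-z)f'(z).
\]
Since $f'(z)=f'(1)(1-y)$, this is the stated formula. The formula and the two equations are symmetric in $y$ and $z$, so we may relabel to have $y\le z$. Finally, $1-f(z)-(1-z)f'(z)\ge0$ by convexity, so $\kappa(f)\le f(y)$.
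\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:negative}]
We have $M(0)=M(1)=0$ and $M'=d\psi'h$, where $h(s)=1-s-\psi(1-\psi(s))$. Note that $h(0)=h(1)=0$ and $h'(s)+1=\psi'(s)\psi'(1-\psi(s))$.

The function $\psi'(s)$ is a positive multiple of $L(\mu s)$, where $L(t)=\sum_{i\ge k-2}t^i/i!$. The ratio $L'(t)/L(t)=1+t^{k-3}/((k-3)!\,L(t))$ is decreasing, so $\log\psi'$ is concave and increasing on $(0,1]$. As $1-\psi$ is concave, $h'+1$ is log-concave on $(0,1)$. It vanishes at both endpoints, because $\psi'(0)=0$. So $h$ first decreases, then increases, then decreases again. Consequently $h$ changes sign just once, being negative near $0$ and positive near $1$. Thus $M$ first decreases from $0$ and then increases to $0$, strictly so near the endpoints.
\end{proof}

\section{Extracting vertices with independent neighbours}

We keep the notation of the previous section and also fix an integer $j\ge2$. Let $E$ be the set of unmarked vertices that have degree at least $k$ in $H-S$. Call a position of $\omega$ \emph{free} if its entry is in $E$ and its partner's entry is in $S$. Let $T$ be the set of vertices in $T_0$ that have at least $j$ edges to $E$. For each $v\in T$, select the first $j$ free positions whose partner has entry $v$, and let $F$ be $H$ with the corresponding $j|T|$ edges removed.

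\begin{lemma}\label{lem:extraction}
The following hold.
\begin{enumerate}
\item Given $(F,T,E)$, the multigraph $H$ is distributed as the result of adding $j$ edges at each $v\in T$, whose other ends are all independent and uniform in $E$.
\item $\E|V\setminus E|\le\alpha(N+2m)$.
\item Let $\zeta>0$, and let $\Delta$ be sufficiently large in terms of $k,d,\alpha,j,\zeta$. Then with probability at least $1-\zeta-o(1)$, we have $T\ne\emptyset$ and $\corank(F-T)\le|T|/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), condition on $S$, on the set of free positions, and on the entries of $\omega$ at all other positions. These data determine $H-S$, and hence $E$. They also determine $T$ and the selected positions. Every way of filling the free positions with elements of $E$ is consistent with the data and respects the minimum degree condition. Indeed, degrees outside $E$ are unaffected, and vertices of $E$ already have degree at least $k$ in $H-S$. So the free entries are independent and uniform in $E$. Now condition also on the free entries that were not selected.

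For (2), note that every vertex outside $E$ is marked or adjacent to a marked vertex.

For (3), consider the marked tree $\mc T_\varphi$, conditioned on the root being marked with degree $\Delta$. Independently, each child of the root is unmarked and has exactly $k$ children, all unmarked, with probability $q=(1-\alpha)^{k+1}(k+1)\rho_{k+1}/d$. This is positive and does not depend on $\Delta$, and such a child corresponds to a vertex of $E$. Put $Y=\corank(H-T_0)+|T_0\setminus T|$. By Lemmas~\ref{lem:local}(2) and~\ref{lem:rank},
\[
\E Y\le\bigl(8\gamma^3+\beta\Pr(\Bin(\Delta,q)<j)+o(1)\bigr)N.
\]
As $\Delta\to\infty$, the binomial probability tends to zero, and so does $\gamma^3/\beta=\alpha^2\Delta^3\rho_\Delta^2/d^3$. For large $\Delta$, Markov's inequality therefore gives $Y\le\beta N/10$ with probability at least $1-\zeta-o(1)$. Also, whp $|T_0|\ge\beta N/2$. When both hold, $|T|\ge2\beta N/5$, and by~\eqref{eq:delete} we have $\corank(F-T)=\corank(H-T)\le Y\le|T|/4$.
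\end{proof}

\section{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a small $\eta>0$. By Lemmas~\ref{lem:good} and~\ref{lem:density}, whp the core is either empty, or is $\eta$-good with at least $\eta n$ vertices and average degree in $[k+\eta,1/\eta]$. Apply Lemma~\ref{lem:transfer} to the family of singular multigraphs with these three properties. It then suffices to show that for $H\sim\mc K^*(N,m)$,
\[
\Pr(H\text{ is $\eta$-good and singular})\to0
\]
along every sequence with $N\to\infty$ and $k+\eta\le2m/N\le1/\eta$. Passing to a subsequence, we may assume that $2m/N$ converges to some $d\in(k,\infty)$.

Let $\zeta>0$. Choose $j\ge2$ with $8(2/(\eta j))^{1/8}\le\zeta$. Next choose $\alpha$ so small that, by Lemma~\ref{lem:extraction}(2) and Markov's inequality, $|V\setminus E|\le\eta N/2$ with probability at least $1-\zeta$. Finally choose $\Delta$ as in Lemma~\ref{lem:extraction}(3). Then $(F,T,E)$ satisfies the hypotheses of Proposition~\ref{prop:boost} with probability at least $1-2\zeta-o(1)$. By Lemma~\ref{lem:extraction}(1), we may apply that proposition conditionally on any such outcome. This gives
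\[
\Pr(H\text{ is $\eta$-good and singular})\le3\zeta+o(1).
\]
Since $\zeta$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
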